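# Kähler Quotients of Period Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every non-compact period domain has a Kähler quotient by an infinite group of integral isometries. Hence the theorems of Carlson–Toledo and Liu–Shen, that lattice quotients of non-classical domains are not Kähler, do not extend to infinite discrete groups. For flag domains of $SU(p,q)$ we give a numerical criterion for such quotients to exist with a semisimple generator. When it fails, no Zariski dense group has a Kähler quotient. For $SU(n,1)$ we classify all Kähler quotients.

## 1. Introduction

The target of a period map is a quotient $\Gamma\backslash D$, where $D=G/V$ is a period domain, or more generally a flag domain, and $\Gamma\subset G$ is discrete. Let $K\supset V$ be a maximal compact subgroup. One calls $D$ *classical* if $D\to G/K$ is holomorphic for an invariant complex structure on $G/K$. Most period domains are non-classical. Although $D$ is open in a projective manifold, its quotients by infinite groups are then far from algebraic, and the question arises whether any of them is Kähler.

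Carlson and Toledo [CT] proved with harmonic maps that compact quotients of non-classical domains are not Kähler; an earlier result of this kind is in [Lu, §6]. Griffiths, Robles and Toledo [GRT] proved, for $G$ simple and adjoint, that $\Gamma\backslash D$ is not algebraic for any infinite finitely generated $\Gamma$. The reason is that $D$ is connected by chains of rational curves. Their argument needs a compactification and leaves the Kähler question open for non-compact quotients, see [CMP, p. 411].

Recently Liu and Shen [LS] showed that $\Gamma\backslash D$ is not Kähler when $G$ is simple and $\Gamma$ is any lattice. They average over $\Gamma\backslash G$, so finite covolume is essential.

Here we consider groups of infinite covolume, and the answer changes: **every non-compact period domain has a Kähler quotient by an infinite discrete group** (Theorem 2.3). The metric is built from a complex one-parameter group which moves $D$ off itself.

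In the opposite direction, a complex torus orbit contained in $D$ is an obstruction. For flag domains of $SU(p,q)$ exactly one of these two phenomena occurs, and the signatures of the flag decide which (Theorem 3.4). This gives a non-Kähler theorem for Zariski dense groups with no assumption on the covolume.

The examples show that Kähler quotients need not come from small groups. The fundamental group of any oriented complete real hyperbolic $n$-manifold occurs for one non-classical flag domain of $Sp(1,n)$, while a second flag domain of the same group has no Kähler quotient by an infinite group. In the last section we determine all discrete groups with Kähler quotient for the non-classical flag domains of $SU(n,1)$, including the domain studied by Carayol [Ca].

## 2. The one-parameter case

*Throughout, $G$ is a connected non-compact real form of a connected complex semisimple group $G^{\mathbb C}$. A **flag domain** is an open $G$-orbit $D$ with compact isotropy in a flag manifold $\check D=G^{\mathbb C}/P$. For $\Gamma\subset G$ discrete, we say that $\Gamma\backslash D$ is **Kähler** if $D$ carries a $\Gamma$-invariant Kähler form.*

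For torsion-free $\Gamma$ this is the usual notion. Flag domains are simply connected [Wo]. For a Hermitian or bilinear form $h$ we write $h(v)=h(v,v)$.

We begin with a version, for non-compact fibers, of the familiar gluing of potentials for Kähler morphisms, cf. [Va]. Boundedness of the potentials replaces properness.

**Lemma 2.1.** *Let a group $H$ act holomorphically on a complex manifold $X$, and let $\alpha\ge0$ be a smooth closed $H$-invariant $(1,1)$-form. Suppose that each $x\in X$ has an $H$-invariant open neighbourhood $U$, with $H$-invariant smooth functions $\chi:X\to[0,1]$ and $u:U\to\mathbb R$ and a constant $C>0$, such that*

*i) $\chi(x)>0$, $\operatorname{supp}\chi\subset U$, $\ i\partial\bar\partial\chi\ge-C\alpha$ and $i\partial\chi\wedge\bar\partial\chi\le C\alpha$;*

*ii) $u$ is bounded and $i\partial\bar\partial u+C\alpha>0$ on $U$.*

*Then $\alpha+i\partial\bar\partial\psi$ is a Kähler form for some smooth $H$-invariant function $\psi$.*

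*Proof.* Extend $v=\chi^2e^u$ by zero, and put $\beta=\chi\,\partial u+2\,\partial\chi$. On $U$ one has
$$i\partial\bar\partial v=e^u\big(\chi^2\,i\partial\bar\partial u+i\beta\wedge\bar\beta-2\,i\partial\chi\wedge\bar\partial\chi+2\chi\,i\partial\bar\partial\chi\big).$$
With $C'=5Ce^{\sup u}$ this gives
$$C'\alpha+i\partial\bar\partial v\ \ge\ e^u\chi^2\,(i\partial\bar\partial u+C\alpha).$$
So the left side is semipositive on $X$ and positive where $\chi>0$.

Cover $X$ by countably many sets $\{\chi_j>0\}$. Choose $\varepsilon_j>0$ so small that $\sum\varepsilon_jC_j'\le1$ and that $\psi=\sum\varepsilon_jv_j$ converges with all derivatives on compact sets. Then
$$\alpha+i\partial\bar\partial\psi=\Big(1-\sum\varepsilon_jC'_j\Big)\alpha+\sum\varepsilon_j\,(C_j'\alpha+i\partial\bar\partial v_j)>0.\qquad\square$$

If $\alpha$ is the pull-back of the Fubini–Study form by an invariant holomorphic map to a projective space, then the inequalities in i) hold for every cut-off function pulled back by that map.

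**Proposition 2.2.** *Let $\lambda:\mathbb C^*\to G^{\mathbb C}$ be an algebraic homomorphism with $\lambda(\mathbb R_{>0})\subset G$. If $\lambda(c)D\cap D=\emptyset$ for some $c\in\mathbb C^*$, then $D$ has a $\lambda(\mathbb R_{>0})$-invariant Kähler form.*

*Proof.* **Stability.** For $x\in\check D$ let $\mathfrak p_x$ be the isotropy algebra in $\mathfrak g^{\mathbb C}$ and $\mathfrak n_x$ its nilradical. The Plücker vector $v$ of $\mathfrak n_x$ gives an equivariant embedding $\check D\subset\mathbb P(E)$, where $E=\bigwedge^{\dim D}\mathfrak g^{\mathbb C}$.

Let $B$ be the Killing form. The Hermitian form $B(a,\bar b)$ induces a $G$-invariant Hermitian form $\langle\ ,\ \rangle$ on $E$. Since $\mathfrak n_x^\perp=\mathfrak p_x$, we have
$$\langle v,v\rangle\ne0\iff\bar{\mathfrak n}_x\cap\mathfrak p_x=0 .$$
This condition holds for $x\in D$. Indeed, $B(a,\bar a)$ vanishes on $\bar{\mathfrak n}_x\cap\mathfrak p_x$, and it is negative definite on $\mathfrak p_x\cap\bar{\mathfrak p}_x$ because the isotropy is compact. Conversely, the condition implies $\mathfrak p_x+\bar{\mathfrak p}_x=\mathfrak g^{\mathbb C}$, so that $Gx$ is open. It therefore fails on $\partial D$.

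Decompose $E$ into weight spaces for $\lambda$, and let $[v]\in D$. Suppose that $v$ has no component of negative weight. Then $\lambda(t)v$ tends to a $\lambda$-fixed vector $v_0$ as $t\to0^+$, and $\langle v_0,v_0\rangle=\langle v,v\rangle\neq0$. Thus $[v_0]$ is a point of $D$ with non-compact isotropy, which is impossible. The same argument applies to positive weights.

Hence $D$ lies in the open set $Y\subset\check D$ of points having components of both signs. This is the stable set, and $\mathbb C^*$ acts properly on it.

**The form $\alpha$.** Choose a Hermitian norm on $E$ for which the weight spaces are orthogonal. As in [KN], put
$$\varphi(v)=\min_{t\in\mathbb R}\,g(v,t),\qquad g(v,t)=\log\|\lambda(e^t)v\|^2 .$$
For stable $v$ the minimum is unique and $g_{tt}>0$. So $\varphi$ is smooth, and $\alpha=i\partial\bar\partial\varphi$ is a closed $\mathbb C^*$-invariant form on $Y$.

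The Levi form of $\varphi$ is $g_{v\bar v}-|g_{vt}|^2/g_{tt}$, cf. [Ki]. This is the minimum, over the $s$-component of the tangent vector, of the Levi form of $\log\|\lambda(e^s)v\|^2$ in $(v,s)\in E\times\mathbb C$. At a vector of minimal norm in its orbit, $\alpha$ is therefore the Fubini–Study form of the component orthogonal to the orbit. Thus $\alpha\ge0$, and its kernel is exactly the tangent line to the $\mathbb C^*$-orbit.

**The local potentials.** Let $x\in D$ and $x_1=\lambda(c)x$. The isotropy of $x_1$ in $\mathbb C^*$ is a finite group $\mu_m$. By the slice theorem for proper holomorphic actions [Ho], there are arbitrarily small $\mu_m$-stable local submanifolds $\Sigma\ni x_1$ for which
$$\mathbb C^*\times_{\mu_m}\Sigma\longrightarrow Y$$
is biholomorphic onto an open set $\Omega$. We take $\Sigma\subset\lambda(c)D$.

Define a holomorphic function $f:\Omega\to\mathbb C^*$ by $f(\lambda(z)s)=z^m$ for $s\in\Sigma$. If $f(y)$ is real and positive, then $y\in\lambda(\mathbb R_{>0})\Sigma\subset\lambda(c)D$, and so $y\notin D$. Consequently
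$$\theta=\arg f\in(0,2\pi)$$
is a well-defined pluriharmonic function on $U=\Omega\cap D$. The function $u=\theta^2$ is bounded and $\lambda(\mathbb R_{>0})$-invariant. The form $i\partial\bar\partial u=2i\partial\theta\wedge\bar\partial\theta$ is semipositive, and it is positive on the kernel of $\alpha$. This gives condition ii) of Lemma 2.1.

Take a $\mu_m$-invariant cut-off function with compact support in $\Sigma$ which is positive at $x_1$. Extend it to a $\mathbb C^*$-invariant function $\chi$ on $Y$, zero outside $\Omega$. It is smooth because the action is proper. By invariance, the contractions of $\partial\chi$ and $\partial\bar\partial\chi$ with the orbit directions vanish. Since $\operatorname{supp}\chi$ is compact modulo $\mathbb C^*$, condition i) follows. Now apply Lemma 2.1 on $D$. $\square$

By a period domain we mean a connected component of the space of Hodge structures with given Hodge numbers on a lattice $H_{\mathbb Z}$, polarized by a given form $Q$. Here $G=\operatorname{Aut}(H_{\mathbb R},Q)^0$.

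**Theorem 2.3.** *For every non-compact period domain $D$ there is an infinite cyclic group $\Gamma\subset G\cap\operatorname{Aut}(H_{\mathbb Z})$ such that $\Gamma\backslash D$ is a Kähler manifold.*

*Proof.* It suffices to find $\lambda$ as in Proposition 2.2 such that some $\lambda(t)$, $t>1$, preserves a lattice in $H_{\mathbb Q}$. A power of $\lambda(t)$ then preserves $H_{\mathbb Z}$, and we let it generate $\Gamma$.

**Odd weight.** Write $H_{\mathbb Q}$ as an orthogonal sum of symplectic planes, and let $\gamma$ act on each of them by $\begin{pmatrix}2&1\\1&1\end{pmatrix}$. Its expanding and contracting eigenspaces are complementary real Lagrangians $L$ and $L'$. Let $\lambda(z)$ act by $z$ on $L_{\mathbb C}$ and by $z^{-1}$ on $L'_{\mathbb C}$. Then $\gamma=\lambda(t)$ for some $t>1$.

The map $\lambda(i)$ changes the sign of the Hermitian form $iQ(a,\bar b)$. This form is definite, with a sign independent of the point of $D$, on the smallest non-zero space of the Hodge filtration. Hence $\lambda(i)D\cap D=\emptyset$.

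**Even weight $2m$.** Now $Q$ is symmetric and indefinite, of rank at least three. There is a rational plane $\Pi$ of signature $(1,1)$ which is anisotropic over $\mathbb Q$. This is clear if $Q$ is anisotropic. Otherwise $Q$ contains the orthogonal sum of a line $\langle a\rangle$ and a hyperbolic plane. The latter represents $-2a$, and we take $\Pi=\langle a,-2a\rangle$.

Let $\lambda(z)$ act by $z$ and $z^{-1}$ on the two isotropic lines of $\Pi_{\mathbb C}$, which are real, and trivially on $\Pi^\perp$. By Pell's equation some $\lambda(t)$, $t>1$, preserves a lattice in $H_{\mathbb Q}$.

To a polarized Hodge structure associate the real points $R$ of
$$\bigoplus_{p-m\ \mathrm{odd}}H^{p,2m-p}.$$
This is a maximal definite subspace of a fixed sign, and it is non-zero because $Q$ is indefinite. Taking real parts identifies the sum of the terms with $p>m$ with $R$, so $R$ is oriented.

The oriented maximal definite subspaces of this sign form two connected components, and $D$ maps into one of them. The real isometry $\lambda(-1)$ is $-1$ on $\Pi$ and $+1$ on $\Pi^\perp$. It reverses the orientation of a maximal definite subspace adapted to this splitting, so it exchanges the two components. Hence $\lambda(-1)D\cap D=\emptyset$. $\square$

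We next treat certain unipotent groups. Let $h$ be a Hermitian form of signature $(p,q)$, with $p\ge q\ge1$. A flag domain of $SU(p,q)$ consists of all flags
$$0=F_0\subset F_1\subset\dots\subset F_r=\mathbb C^{p+q}$$
of given dimensions such that $h$ is non-degenerate on each $F_k$, and definite of a given sign on each *block* $F_k\cap F_{k-1}^\perp$.

For a null vector $\xi\neq0$ put $Nv=h(v,\xi)\xi$ and $\tau_z=1+izN$. For real $z\ne0$ these are the *transvections* of $SU(p,q)$.

**Proposition 2.4.** *Every flag domain of $SU(p,q)$ has a $\tau_{\mathbb R}$-invariant Kähler form.*

*Proof.* Let $v_j$ be a Plücker vector of $F_j$, for $1\le j<r$. On each exterior power the derivation $N$ is self-adjoint, $N^2=0$, and $\tau_z=1+izN$. So $\operatorname{Im}N$ is totally isotropic, and $v_j\notin\operatorname{Im}N$ at all points of $D$.

Fix $x\in D$, and let $k$ be the first index with $F_k\not\subset\xi^\perp$. The orthogonal projection $\xi'$ of $\xi$ to $F_k$ is a non-zero vector of the $k$-th block, so it is not null. Thus $k<r$, and at $x$ we have
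$$h(Nv_k,v_k)=h(\xi')\,h(v_k)\ne0. \tag{1}$$
Choose linear forms $\ell_j$ with $\ell_j\circ N=0$ and $\ell_j(v_j)\ne0$ at $x$. By (1) we may take $\ell_k=\ell\circ N$ for a linear form $\ell$.

Let $\pi$ be the rational map from $\check D$ to a projective space given by all $\tau_{\mathbb C}$-invariant polynomials which are homogeneous of degree two in each $v_j$. One of these is $s_0=\prod\ell_j(v_j)^2$. As $x$ was arbitrary, $\pi$ is holomorphic on $D$. Let $\alpha$ be the pull-back of the Fubini–Study form.

On $\Omega=\{s_0\ne0\}\subset\check D$ normalize $\ell_j(v_j)=1$, and put $f=-i\ell(v_k)$. Then $f\circ\tau_z=f+z$, so $\Omega\cong\mathbb C\times\Sigma$ with $\Sigma=\{f=0\}$. The projection $\rho:\Omega\to\Sigma$ is given by the vectors $v_j-\ell(v_k)Nv_j$. Their components have the form $s/s_0$, with $s$ one of the polynomials defining $\pi$. So $\pi$ embeds $\Sigma$ as a closed submanifold of the affine chart $\{s_0\ne0\}$. In particular, the kernel of $\alpha$ on $\Omega$ is the tangent line to the $\tau_{\mathbb C}$-orbit.

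Let $\Sigma'$ be a small relatively compact neighbourhood of $\rho(x)$ in $\Sigma$, and put $U=D\cap\rho^{-1}(\Sigma')$. We have
$$h(\tau_zv_k)=h(v_k)-2\,(\operatorname{Im}z)\,h(Nv_k,v_k).$$
The quantity $h(Nv_k,v_k)$ is constant along orbits. By (1), it has constant sign and is bounded away from zero on $\Sigma'$. Since $h(v_k)$ has constant sign on $D$, it follows that $\delta\operatorname{Im}f$ is bounded below on $U$ for one choice of $\delta=\pm1$.

Lemma 2.1 now applies, with $u=\exp(-\delta\operatorname{Im}f)$ and with $\chi$ pulled back by $\pi$. $\square$

## 3. The characterization

The obstructions rest on three lemmas. We identify $X\in\mathfrak g$ with the real vector field it induces on $D$. Averaging a Kähler form and then restricting it to a compact Levi-flat orbit is the technique applied to solvmanifolds in [GO]; the first two lemmas are a form of it.

**Lemma 3.1.** *Let $\Gamma\backslash D$ be Kähler, and let $\gamma\in\Gamma$ have infinite order. Write $\gamma=\gamma_e\gamma_h\gamma_u$ for its Jordan decomposition into commuting elliptic, hyperbolic and unipotent parts. Then $X=\log\gamma_h+\log\gamma_u$ is non-zero, and $\exp(\mathbb RX)$ preserves a Kähler form on $D$.*

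*Proof.* If $X=0$, then $\gamma$ generates a discrete subgroup of a compact group and has finite order. So $X\neq0$.

Let $T$ be the closure of the group generated by $\gamma_e$. The abelian group $T\times\mathbb R$ acts on $D$ through $(k,t)\mapsto k\exp(tX)$. The element $(\gamma_e,1)$ generates a discrete cocompact subgroup which preserves the Kähler form. Average the form over the compact quotient. $\square$

**Lemma 3.2.** *Suppose that $\exp(\mathbb RX)$ is unbounded and preserves a Kähler form $\omega$ on $D$. Then no curve $t\mapsto\exp(itX)x$, $t\in\mathbb R$, lies in a compact subset of $D$.*

*Proof.* The form $\iota_X\omega$ is closed, so it equals $d\mu$ for a function $\mu$ on the simply connected manifold $D$. Since the isotropy is compact, $X$ has no zeros in $D$. Along the curve, the derivative of $\mu$ is $\omega(X,JX)$. On a compact set this has a positive lower bound, while $\mu$ is bounded. $\square$

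**Lemma 3.3.** *Suppose that $f(z)=\exp(zX)x$ is a non-constant map $\mathbb C\to D$. Suppose also that it is the locally uniform limit, as $\varepsilon\to0$, of a continuous family of holomorphic maps $f_\varepsilon:\mathbb P^1\to D$, $0<\varepsilon\le1$. Then $\exp(\mathbb RX)$ preserves no Kähler form on $D$.*

*Proof.* For a Kähler form $\omega$, the number $\int_{\mathbb P^1}f_\varepsilon^*\omega$ is independent of $\varepsilon$. By Fatou's lemma $\int_{\mathbb C}f^*\omega$ is finite. If $\omega$ were invariant, then $f^*\omega$ would be a non-zero semipositive form invariant under real translations, and its integral would be infinite. $\square$

Let $D$ be a flag domain of $SU(p,q)$, and put $d=p-q\geq0$. Let $\sigma_k$ be the number of positive minus the number of negative eigenvalues of $h|_{F_k}$.

Choose a basis $w_1,\dots,w_d,\xi_1,\eta_1,\dots,\xi_q,\eta_q$ in which $h(w_t)=1$, $h(\xi_l,\eta_l)=1$, and all other products vanish. Let $A^{\mathbb C}\cong(\mathbb C^*)^q$ act by
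$$w_t\mapsto w_t,\qquad\xi_l\mapsto z_l\xi_l,\qquad\eta_l\mapsto z_l^{-1}\eta_l .$$
Every hyperbolic element of $SU(p,q)$ is conjugate into the subgroup $A$ where all $z_l>0$.

**Theorem 3.4.** *For a flag domain $D$ of $SU(p,q)$ the following are equivalent:*

*1) $\Gamma\backslash D$ is Kähler for some discrete group $\Gamma$ containing a semisimple element of infinite order.*

*2) $D$ contains no orbit of $A^{\mathbb C}$.*

*3) $\sigma_k<0$ or $\sigma_k>p-q$ for some $k$.*

*Proof.* 1) ⇒ 2): By Lemma 3.1 and a conjugation, $\exp(\mathbb RX)$ preserves a Kähler form for some non-zero $X\in\operatorname{Lie}A$. The group $\exp(i\mathbb RX)$ lies in the compact torus $\{|z_l|=1\}$. An orbit $A^{\mathbb C}x\subset D$ would therefore contradict Lemma 3.2.

2) ⇒ 3): Suppose that $0\le\sigma_k\le d$ for all $k$. Write down the signs of the blocks in order, each repeated according to its dimension. The partial sums $s_j$ of this sequence of $p+q$ signs all lie in $[0,d]$.

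Reading from left to right, match each minus sign with the nearest earlier plus sign not yet matched. Number the resulting pairs $1,\dots,q$. Define
$$b_j=\begin{cases}\eta_l&\text{if $j$ is the minus sign of pair $l$,}\\ w_{s_j}+\xi_l&\text{if $j$ is the plus sign of pair $l$,}\\ w_{s_j}&\text{if $j$ is a plus sign which is never matched.}\end{cases}$$

Let $a\in A^{\mathbb C}$, and consider the Gram matrix of $ab_1,\dots,ab_j$. For each pair $l$ completed by position $j$, the vector $a\eta_l$ is orthogonal to all these vectors except its partner, with which it has a non-zero product. So the Gram form is the sum of one hyperbolic plane for each completed pair and the Gram form of the remaining vectors.

There are $s_j$ remaining vectors. They equal $w_1,\dots,w_{s_j}$ modulo the $\xi_l$, so they are orthonormal. The Gram matrix is therefore non-degenerate of signature $s_j$.

Let $x$ be the flag whose space $F_k$ is spanned by the first $\dim F_k$ of the $b_j$. We have shown that $ax\in D$ for all $a\in A^{\mathbb C}$, contrary to 2).

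3) ⇒ 1): Let $\lambda(z)\in A^{\mathbb C}$ have all coordinates equal to $z$. Write $h=h_0+h_1$, where $h_0\ge0$ is the part of rank $d$ coming from the $w_t$. Then $\lambda(i)^*h=h_0-h_1$.

Suppose that both $x$ and $\lambda(i)x$ lie in $D$. On each space $F_k$ of $x$, the forms $h_1+h_0$ and $h_1-h_0$ are then non-degenerate, with signatures $\sigma_k$ and $-\sigma_k$. So the first has $\sigma_k$ more positive eigenvalues than the second. Their difference is semipositive of rank at most $d$. Hence $0\le\sigma_k\le d$ for all $k$, contrary to 3).

Thus $\lambda(i)D\cap D=\emptyset$. By Proposition 2.2 we may take for $\Gamma$ the group generated by $\lambda(2)$. $\square$

**Corollary 3.5.** *If $0\le\sigma_k\le p-q$ for all $k$, then $\Gamma\backslash D$ is not Kähler for any Zariski dense discrete subgroup $\Gamma\subset SU(p,q)$.*

*Proof.* A Zariski dense subgroup contains an $\mathbb R$-regular element [Pr]. Such an element is semisimple of infinite order. $\square$

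## 4. Examples

The first example gives Kähler quotients by large groups. The other three are non-Kähler.

### 4.1. Real hyperbolic groups

Let $Q$ be a form of signature $(1,n)$ on $\mathbb R^{n+1}$, where $n\geq2$, with orthonormal basis $e_0,\dots,e_n$ and $Q(e_0)=1$. Put $E=\mathbb C^{n+1}$ and $h(a,b)=Q(a,\bar b)$.

The group $G=Sp(1,n)$ consists of the linear maps of $E\oplus E$ preserving both $h\oplus h$ and the symplectic form $Q(v_1,v_2')-Q(v_2,v_1')$. The set
$$D=\{[v_1,v_2]\in\mathbb P(E\oplus E):\ h(v_1)+h(v_2)>0\}$$
is a non-classical flag domain, the twistor space of quaternionic hyperbolic space. The group $H=SO(1,n)^0\subset G$ acts diagonally.

**Theorem 4.1.** *The domain $D$ has an $H$-invariant Kähler form. In particular, the fundamental group of every oriented complete real hyperbolic $n$-manifold is the fundamental group of a Kähler quotient of $D$.*

*Proof.* We first note that
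$$h(v)\le|Q(v)|\qquad(v\in E). \tag{2}$$
To see this, multiply $v=x+iy$ by a phase so that $Q(v)\ge0$. Then $x\perp y$ and $Q(x)\ge Q(y)$. The signature forces $Q(y)\le0$, and $h(v)=Q(v)+2Q(y)$.

By (2), the $H$-invariant map
$$\pi=[Q(v_1):Q(v_1,v_2):Q(v_2)]:D\to\mathbb P^2$$
is holomorphic. Let $\alpha$ be the pull-back of the Fubini–Study form. By Lemma 2.1 it suffices to find, on the preimage of a neighbourhood of each point of $\pi(D)$, a bounded $H$-invariant strictly plurisubharmonic function.

The group $U(2)$ acts on the pair $(v_1,v_2)$. It preserves $D$, commutes with $H$, and acts linearly on the components of $\pi$. By the Takagi factorization we may therefore assume that the given point has $Q$-Gram matrix $\operatorname{diag}(1,b)$ with $0\le b\le1$. If $b=1$, then $v_1\pm iv_2$ are $Q$-null, and (2) gives $h(v_1)+h(v_2)\le0$. So $b<1$.

Fix $\beta$ with $b<\beta<1$, and let $U\subset D$ be given by
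$$Q(v_1)=1,\qquad|Q(v_1,v_2)|<1,\qquad|Q(v_2)|<\beta .$$
By (2), on $U$ we have $-\beta<h(v_1)\le1$ and $|h(v_2)|\le1$. In particular $Q(\operatorname{Re}v_1)=\frac12(1+h(v_1))>0$. We fix the sign of $(v_1,v_2)$ by requiring $Q(\operatorname{Re}v_1,e_0)>0$. This identifies $U$ with an open subset of $\Xi\times E$, where
$$\Xi=\{v:\ Q(v)=1,\ h(v)>-1,\ Q(\operatorname{Re}v,e_0)>0\}.$$

We claim that $U\subset H\cdot S$ for a compact set $S\subset\Xi\times E$. Using $H$ we can arrange that
$$v_1=\cos\theta\,e_0+i\sin\theta\,e_1,\qquad0\le\theta<\pi/2,\qquad\cos2\theta\geq-\beta .$$
Suppose that $v_2$ is unbounded along a sequence of such points. Pass to a limit $v_1$ and to a limit $w\ne0$ of $v_2/\|v_2\|$. Then $h(w)=Q(w)=Q(v_1,w)=0$. The first two equations say that $w$ is a complex multiple of a real null vector. The third makes this null vector orthogonal to $e_0$, which is impossible. This proves the claim.

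At $v_1=\cos\theta\,e_0+i\sin\theta\,e_1$, the tangent space of $\Xi$ is spanned by $e_2,\dots,e_n$ and $t=i\sin\theta\,e_0+\cos\theta\,e_1$. One has $\partial h(e_j)=0$ for $j\geq2$, and $\partial h(t)=i\sin2\theta$. For $\theta=0$ we have $t=e_1$. So at every point of $\Xi$ the Levi form of $-h$ is positive definite on $\ker\partial h$. By compactness, $e^{-c\,h}$ is strictly plurisubharmonic on the projection of $H\cdot S$ to $\Xi$ when $c$ is large.

Let $e(v_1)$ be the unit vector in the direction of $\operatorname{Re}v_1$, and put
$$u=c'e^{-c\,h(v_1)}+2\,|Q(v_2,e(v_1))|^2-h(v_2).$$
This is a smooth $H$-invariant function on $\Xi\times E$. For fixed $v_1$, the last two terms are a positive definite Hermitian form in $v_2$. By compactness again, $u$ is strictly plurisubharmonic on $H\cdot S$ when $c'$ is large. It is bounded there, so it is the required function. $\square$

### 4.2. The non-classical domain of $SU(2,1)$

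Take a basis $\xi,w,\eta$ of $\mathbb C^{2,1}$ as in Section 3, and let $Q$ be the symmetric bilinear form with the same Gram matrix as $h$. Let $D_1$ be the domain of flags $\ell\subset W$ with $\ell$ positive and $W$ of signature $(1,1)$. Writing $\ell=\mathbb Ca$ and $W=\ker Q(\cdot,b)$, we have
$$D_1=\{([a],[b]):\ Q(a,b)=0,\ h(a)>0,\ h(b)>0\}.$$
Here $\sigma_1=1$ and $\sigma_2=0$. By Theorem 3.4, no hyperbolic one-parameter group preserves a Kähler form on $D_1$.

Define $X\in\mathfrak{so}(2,1)$ by $X\eta=w$, $Xw=-\xi$ and $X\xi=0$. We show that $\exp(\mathbb RX)$ does not preserve one either.

For $0\le\varepsilon\le1$ put
$$b_\varepsilon(z)=\Big(1-\frac{z^2}2\Big)\xi+zw+\Big(1-\frac{\varepsilon z^2}2\Big)\eta .$$
Then
$$h(b_\varepsilon(z))=2+|z|^2-(1+\varepsilon)\operatorname{Re}z^2+\frac\varepsilon2|z|^4\ \ge\ 2-\frac\varepsilon2>0 .$$
For $\varepsilon>0$ the value at $z=\infty$ is $[\xi+\varepsilon\eta]$, which is also positive.

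Let $[a_\varepsilon(z)]$ be the line which is $Q$-orthogonal to the two independent vectors $b_\varepsilon(z)$ and $\xi-\varepsilon\eta$. For $\varepsilon>0$ the second vector is real and negative, so this line is positive. We obtain holomorphic maps $f_\varepsilon=([a_\varepsilon],[b_\varepsilon]):\mathbb P^1\to D_1$. On $\mathbb C$ they converge locally uniformly to
$$([w-z\xi],[b_0(z)])=\exp(zX)\,([w],[\xi+\eta])\in D_1 .$$
Lemma 3.3 applies.

### 4.3. The twistor space of hyperbolic four-space

Let $D_2$ be the set of positive lines in $\mathbb C^2\oplus\mathbb C^2$ for the form $2\operatorname{Re}\langle x,y\rangle$. It is a flag domain of $Sp(1,1)$, and it is the period domain with Hodge numbers $(2,1,2)$. By Theorem 2.3 it has a Kähler quotient by a hyperbolic element. We show that no unipotent one-parameter group preserves a Kähler form on it.

Every non-zero nilpotent element of $\mathfrak{sp}(1,1)$ is conjugate to $X(x,y)=(By,0)$, where $B=\operatorname{diag}(i,-i)$. Take $y=(1,1)$, so that $\langle By,y\rangle=0$. For $\varepsilon>0$ the vectors $(y,y)$ and $(By,\varepsilon By)$ are positive and orthogonal. So
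$$f_\varepsilon(z)=[\,y+zBy,\ y+\varepsilon zBy\,]$$
is a projective line in $D_2$. Its limit on $\mathbb C$ is $\exp(zX)[y,y]$, which lies in $D_2$. Lemma 3.3 applies again.

### 4.4. A domain with no infinite Kähler quotient

We recall the structure of $SU(n,1)$ and $Sp(1,n)$ for $n\ge2$, see [CG]. The element $X$ of Lemma 3.1 is either hyperbolic or nilpotent. If it is hyperbolic, it is conjugate into the standard $\mathfrak{so}(2,1)$.

If it is nilpotent, it is conjugate into the Iwasawa algebra $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$, whose center is $\mathfrak g_2$. An element of $\mathfrak n\setminus\mathfrak g_2$ is conjugate into $\mathfrak g_1$, and then to the element of 4.2. The non-zero elements of $\mathfrak g_2$ generate transvections in the unitary case, and lie in $\mathfrak{sp}(1,1)$ in the quaternionic case.

An infinite discrete subgroup of $G$ always contains an element of infinite order. Indeed, by Schur's theorem a discrete torsion subgroup is an increasing union of finite groups. Their fixed sets in $G/K$ are non-empty, complete and totally geodesic, so they stabilize. The group then has a fixed point and is finite.

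In the notation of 4.1, let $D'$ be the domain of flags $\ell\subset W\subset E\oplus E$ in which $\ell$ is a negative line and $W$ is a symplectically isotropic plane of signature $(1,1)$. It is a flag domain of $Sp(1,n)$ with isotropy $U(1)\times U(1)\times Sp(n-1)$.

**Proposition 4.2.** *The quotient $\Gamma\backslash D'$ is Kähler if and only if $\Gamma$ is finite.*

*Proof.* For finite $\Gamma$, average a Kähler form restricted from the flag manifold.

The flags in $\mathbb C^{1,2}\oplus0$ give an $SU(1,2)$-equivariant copy of $D_1$ in $D'$, with the sign of $h$ reversed. Next fix $\ell$, and choose a quaternionic subspace $\mathbb C^{2,2}$ orthogonal to $\ell$. The planes $W=\ell\oplus\ell'$, with $\ell'$ a positive line in this subspace, give an $Sp(1,1)$-equivariant copy of $D_2$.

Suppose that $\Gamma$ is infinite and $\Gamma\backslash D'$ is Kähler. Apply Lemma 3.1 to an element of infinite order. After a conjugation, the resulting invariant form restricts to a form on $D_1$ or $D_2$ which is excluded by 4.2 or 4.3. $\square$

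## 5. A remark on meromorphic functions

The Kähler form in Proposition 2.2 is the curvature of an invariant metric on $\mathcal O(1)|_D$, with weight $\varphi+\psi$. So the quotients in Theorem 2.3 carry positive holomorphic line bundles.

On the other hand, Kollár [Ko] proved that every meromorphic function on a non-classical flag domain of a simple group is a rational function on $\check D$. If such a function is invariant under $\lambda(t)$ with $t>1$, then it is invariant under the Zariski closure $\lambda(\mathbb C^*)$. Meromorphic functions therefore do not separate points of these quotients, even locally. Thus the non-algebraicity theorem of [GRT] cannot be explained by the absence of a Kähler metric or of a positive line bundle.

## 6. Classification for $SU(n,1)$

A flag domain of $SU(n,1)$ has exactly one negative block, of dimension one. It is non-classical precisely when this block is neither the first nor the last. In particular $n\ge2$ in that case.

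Fix null vectors $\xi,\eta$ with $h(\xi,\eta)=1$, and let $\tau_{\mathbb R}$ be the group of transvections defined by $\xi$. Let $M$ be the compact group of elements which multiply $\xi$ and $\eta$ by a common scalar. It commutes with $\tau_{\mathbb R}$.

**Theorem 6.1.** *Let $D$ be a non-classical flag domain of $SU(n,1)$, and let $\Gamma$ be a discrete subgroup. Then $\Gamma\backslash D$ is Kähler if and only if one of the following holds:*

*(i) $\Gamma$ is finite;*

*(ii) $\Gamma$ is conjugate to a subgroup of $M\times\tau_{\mathbb R}$.*

*In particular, a discrete group with Kähler quotient is virtually cyclic.*

*Proof.* **Sufficiency.** In case (i), average a Kähler form restricted from $\check D$. In case (ii), average the form of Proposition 2.4 over $M$.

**Necessity.** Let $\Gamma$ be infinite with $\Gamma\backslash D$ Kähler. The domain $D$ contains an $SU(2,1)$-equivariant copy of $D_1$. It is obtained by sending $\ell\subset W\subset\mathbb C^{2,1}$ to the flag whose proper subspaces are $\ell\oplus P_k$ before the negative block and $W\oplus P_k$ from that block on. Here the $P_k$ are fixed nested subspaces of $(\mathbb C^{2,1})^\perp$ of the appropriate dimensions.

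By Lemma 3.1, Example 4.2 and the list in 4.4, every $\gamma\in\Gamma$ of infinite order has $\gamma_h=1$, and $\gamma_u$ is a transvection. In particular $\Gamma$ has no loxodromic element.

An infinite discrete group without loxodromic elements is parabolic, that is, it fixes a boundary point of the ball and preserves the horospheres there. Such a group is virtually nilpotent [Bo]. After a conjugation we have $\Gamma\subset M\ltimes\mathcal N$, where $\mathcal N$ is the Heisenberg group with center $\tau_{\mathbb R}$.

Now $\Gamma$ acts by Euclidean isometries on $\mathcal N/\tau_{\mathbb R}\cong\mathbb C^{n-1}$. Each $\gamma$ has a fixed point there, because $\gamma_u\in\tau_{\mathbb R}$ acts trivially and $\gamma_e$ lies in a compact group.

Let $\Gamma_0$ be a nilpotent subgroup of finite index, and let $S$ be a minimal non-empty $\Gamma_0$-invariant real affine subspace. By orthogonal projection, every element of $\Gamma_0$ has a fixed point in $S$. If $\Gamma_0$ acted non-trivially on $S$, its image would have a non-trivial central element. The fixed set of that element would be a smaller invariant subspace. So $\Gamma_0$ acts trivially on $S$.

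Hence $\Gamma$ has a finite orbit in $\mathbb C^{n-1}$, and it fixes the barycenter of that orbit. Conjugating by an element of $\mathcal N$, we move this point to the origin, whose stabilizer is $M\times\tau_{\mathbb R}$. $\square$

**Remark.** Corollary 3.5 and Theorem 6.1 detect the obstruction on a single element of $\Gamma$. We do not decide whether a non-classical period domain can have a Kähler quotient by a Zariski dense group of infinite covolume.

## References

[Bo] B. H. Bowditch, *Discrete parabolic groups*, J. Differential Geom. 38 (1993).

[Ca] H. Carayol, *Limites dégénérées de séries discrètes, formes automorphes et variétés de Griffiths–Schmid: le cas du groupe $U(2,1)$*, Compositio Math. 111 (1998).

[CMP] J. Carlson, S. Müller-Stach, C. Peters, *Period Mappings and Period Domains*, 2nd ed., Cambridge Univ. Press, 2017.

[CT] J. Carlson, D. Toledo, *Compact quotients of non-classical domains are not Kähler*, Contemp. Math. 608 (2014).

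[CG] S. S. Chen, L. Greenberg, *Hyperbolic spaces*, in: Contributions to Analysis, Academic Press, 1974.

[GO] B. Gilligan, K. Oeljeklaus, *Homogeneous CR-solvmanifolds as Kähler obstructions*, arXiv preprint, 2009.

[GRT] P. Griffiths, C. Robles, D. Toledo, *Quotients of non-classical flag domains are not algebraic*, Algebraic Geometry 1 (2014); arXiv:1303.0252.

[Ho] H. Holmann, *Komplexe Räume mit komplexen Transformationsgruppen*, Math. Ann. 150 (1963).

[KN] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, Springer, 1979.

[Ki] C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978).

[Ko] J. Kollár, *Neighborhoods of subvarieties in homogeneous spaces*, arXiv:1308.5603.

[LS] K. Liu, Y. Shen, *Vanishing theorems and geometric structures on non-classical flag domains*, arXiv:2405.16536 (revised version).

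[Lu] Z. Lu, *On the geometry of classifying spaces and horizontal slices*, Amer. J. Math. 121 (1999); arXiv:math/0505579.

[Pr] G. Prasad, *$\mathbb R$-regular elements in Zariski-dense subgroups*, Quart. J. Math. Oxford 45 (1994).

[Va] J. Varouchas, *Kähler spaces and proper open morphisms*, Math. Ann. 283 (1989).

[Wo] J. A. Wolf, *The action of a real semisimple group on a complex flag manifold I*, Bull. Amer. Math. Soc. 75 (1969).
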